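# Uniqueness of the $\mathcal R$-matrix parameters of driven electromagnetic cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which $\mathcal R$-matrix parameters are fixed by the power spectra of a lossy cavity with $M$ levels and $N$ antennas, one of which is driven. For generic parameters and any overlap of the resonances, the transmitted powers alone fix all frequencies, partial widths and damping factors if $M\ge3$ and $N\ge3$. Two levels leave finitely many solutions for $N\ge3$. Two antennas leave exactly one free parameter, however many levels interfere. If the reflected power is recorded as well, the solution is unique for every $M\ge2$, even when wall losses couple the levels.

## I. Introduction

The $\mathcal R$-matrix theory of Wigner and Eisenbud [1,2] describes nuclear reactions through level energies and channel amplitudes, which are found by fitting cross sections. A good fit has a physical meaning only to the extent that the data determine these numbers. The question becomes difficult when resonances interfere.

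Beck, Dembowski, Heine and Richter [3] derived the corresponding theory for microwave cavities, and fitted its one- and two-level formulas to transmission spectra of superconducting resonators. To include wall losses they gave each level a damping factor. They observed that damping can be traded against the partial widths without changing the fit, and argued that this does not affect the leading order of the parameters. They did not establish how large this redundancy is, or which measurements remove it.

Parts of the problem are understood. For an isolated resonance, transmission gives the total width and the product of two partial widths, and further measurements are needed to separate them [4,5]. Phase-resolved data have been used to extract overlapping poles [6], to study losses which couple the levels [7,8], and to identify networks of modes [9,10]. For intensity data, Bukin [11], Malyshev [12], and Bai and Chen [13] showed that a free sum of $M$ Breit-Wigner amplitudes has in general $2^{M-1}$ equivalent fits. Their analysis ends at poles and residues, and does not separate the entrance width, the exit widths and the loss. To our knowledge, no uniqueness theorem for these parameters has been given for an arbitrary number of interfering levels and intensity data.

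In this paper we first write down the multi-level formula and state which parameters it determines, for all $M$ and $N$. The derivation compares the first-order variations available to two parameter sets with equal spectra, an idea borrowed from the theory of tensor decompositions [14]. We then give explicit results for single and double resonances, which correct the leading-order statement of Ref. [3], and compare with the Breit-Wigner analysis. One longer elimination is carried out in the Appendix.

## II. The resonance formula and its parameters

### A. The multi-level amplitudes

Antenna $0$ feeds the cavity, and antennas $\beta=1,\dots,N-1$ receive. For a time-reversal invariant cavity the $\mathcal R$-matrix of Ref. [3] is
$$
\mathcal R_{\mu\nu}=\sum_{s=1}^M\frac{\gamma_{s\mu}\gamma_{s\nu}}{(\omega_s-i\lambda_s)^2-\omega^2},\tag{1}
$$
with real amplitudes $\gamma_{s\mu}$ and damping factors $\lambda_s\ge0$. We hold the antenna wave numbers $k_\mu$ fixed over the frequency window of the fit, and set
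$$
E=\omega^2,\qquad z_s=(\omega_s-i\lambda_s)^2,\qquad g_{s\mu}=k_\mu^{1/2}\gamma_{s\mu}.
$$
We write $g_s=(a_s,b_s)$, where $a_s$ belongs to the feed and the vector $b_s$ to the outputs. Let $G$ be the $M\times N$ matrix with rows $g_s$, and let $Z=\mathrm{diag}(z_s)$. Apart from phases which drop out of the powers,
$$
S=(1-iK)^{-1}(1+iK),\qquad K=G^T(Z-E)^{-1}G .\tag{2}
$$
The usual level-matrix form [2] of this expression is
$$
S=1+2iT,\qquad T=G^T(H-E)^{-1}G,\qquad H=Z-iGG^T.\tag{3}
$$

If the eigenvalues $\mu_k$ of the symmetric matrix $H$ are distinct, then
$$
T=\sum_{k=1}^M\frac{u_ku_k^T}{\mu_k-E},\qquad u_k=(\alpha_k,v_k),\qquad \sum_ku_ku_k^T=G^TG .\tag{4}
$$
The $u_k$ are complex, but the last sum is real. The transmission amplitudes $t_\beta=T_{\beta0}$ form a vector $t$ with residue vectors $r_k=\alpha_kv_k$. In factorized form, $t_\beta=n_\beta/D$ and $S_{00}=F/D$, with
$$
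D=\prod_{k=1}^M(\mu_k-E),\qquad n_\beta=C_\beta\prod_{j=1}^{M-1}(\zeta_{\beta j}-E),\qquad F=\prod_{k=1}^M(\varphi_k-E).\tag{5}
$$
Here $C_\beta=\sum_sa_sb_{s\beta}$ is real. The measured quantities are the transmitted powers $P_\beta=4|t_\beta|^2$, and possibly the reflected power $P_0=|S_{00}|^2$.

### B. The parameters fixed by the spectra

A parameter set $x=(Z,G)$ consists of $d=M(N+2)$ real numbers. It is *admissible* if $\mathrm{Im}\,Z\le0$. Two sets are *equivalent* if they differ by a relabeling of the levels and by signs of rows or columns of $G$. Equivalent sets have the same frequencies, partial widths and damping factors. A statement holds for *generic* $x$ if it holds outside the zero set of some nonzero polynomial, and hence outside a set of measure zero.

**Theorem.** *Let $N\ge2$, and let $x$ be generic and admissible. Call an admissible set $x'$ with the same $M$ and $N$ a solution if it reproduces the recorded spectra of $x$ on some frequency interval.*

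*If only the transmitted powers are recorded, then:*

- *(a) For $M\ge3$ and $N\ge3$, every solution is equivalent to $x$.*
- *(b) For $M=2$ and $N\ge3$, there are finitely many solutions. For an open set of $x$, not all of them are equivalent.*
- *(c) For $N=2$ or $M=1$, the solutions with positive damping form a one-dimensional manifold, along which $\sum_s\mathrm{Im}\,z_s$ varies.*

*If the reflected power is recorded as well, then:*

- *(d) For $M\ge2$, every solution is equivalent to $x$. If $Z$ ranges over all admissible complex symmetric matrices, for both $x$ and $x'$, the spectra still determine $K(E)$ up to the signs of the antennas.*
- *(e) For $M=1$, there are exactly two inequivalent solutions.*

No assumption is made on the ratio of widths to spacings, and $x'$ need be neither generic nor close to $x$.

The first step is known [12,13]. Let a bar denote conjugation of the coefficients of a polynomial. For generic $x$, the products $D\bar Dn_\beta\bar n_\beta$ and $D\bar DF\bar F$ have full degree and only simple roots. This requires certain discriminants to be nonzero, and Sec. III C supplies an example.

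The fraction $P_\beta=4n_\beta\bar n_\beta/D\bar D$ is then in lowest terms. Since an admissible $H'$ has no eigenvalue in the upper half plane, a solution has $D'=D$ and $n_\beta'\bar n_\beta'=n_\beta\bar n_\beta$. After a choice of antenna signs, $C'_\beta=C_\beta$. Each zero $\zeta_{\beta j}$ is either kept or *mirrored* to its complex conjugate. If $P_0$ is recorded, the same holds for the $\varphi_k$.

The data are therefore equivalent to the list $\Phi(x)$ of the coefficients of $D$, of the $n_\beta\bar n_\beta$ and, if $P_0$ is recorded, of $F\bar F$. The map $\Phi$ is polynomial. Near a generic point, the poles, the zeros and the $C_\beta$ are smooth functions of $\Phi$.

## III. Derivation of the uniqueness conditions

### A. Comparison of two parameter sets

We use two standard facts about polynomial maps [15].

The first concerns tangent spaces. Let $V$ be the smallest complex algebraic set containing the image of $\Phi$. For generic $x$, the point $\Phi(x)$ is nonsingular on $V$, and the image of the Jacobian $d\Phi(x)$ spans the tangent space there. If $\Phi(x')=\Phi(x)$, the image of $d\Phi(x')$ lies in this same space. Call a first-order change of the data *allowed* if it can be produced by varying $x$. Then **every change produced by varying a solution $x'$ is allowed.**

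We apply this to the shift $Z\to Z-i\tau$, which moves all poles and zeros by $-i\tau$. Put $\chi_{\beta j}=1$ if $x'$ mirrors $\zeta_{\beta j}$, and $\chi_{\beta j}=0$ otherwise. Define $\psi_k$ likewise for $\varphi_k$. When $x'$ is shifted, the conjugate of a mirrored zero moves upwards. Subtracting the shift of $x$ and dividing by two, we find that the change
$$
\delta\mu_k=0,\qquad\delta C_\beta=0,\qquad\delta\zeta_{\beta j}=i\chi_{\beta j},\qquad\delta\varphi_k=i\psi_k\tag{6}
$$
is allowed. The last entry is present only if $P_0$ is recorded.

The second fact is Chevalley's theorem. For a system of polynomial equations and inequations, the set of complex parameters for which it has a solution either lies in a proper algebraic subset or contains the complement of one.

Our systems involve poles, zeros, residues, variations $\delta x$ and other unknowns, together with their complex conjugates. To make them polynomial we clear denominators and *enlarge* them as follows:

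- Real unknowns may take complex values.
- The conjugate of each complex unknown becomes an independent unknown, marked by $\sharp$, which obeys the conjugate equations.
- The symbols $\mathrm{Re}\,w$ and $\mathrm{Im}\,w$ stand for $(w+w^\sharp)/2$ and $(w-w^\sharp)/2i$.

For real $x$, the partners of the poles, zeros and residues are their actual conjugates, after relabeling. The indicators $\chi,\chi^\sharp,\psi,\psi^\sharp$ take the values $0$ and $1$ independently.

A nonempty open set of real $x$ meets the complement of every proper algebraic subset. Hence **an enlarged system which has no nontrivial solution on one open set of real $x$ has none for generic $x$.** Calculations for weak coupling therefore suffice to prove statements for arbitrary coupling.

### B. A weakly coupled cavity

Let $o_s$ be the eigenvector of $H$ for $\mu_s$, with $o_s^To_s=1$, so that $u_s=G^To_s$. The eigenvalue equation gives
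$$
u_s=o_{ss}\,g_s+i\sum_{l\ne s}\frac{g_l\,(g_l\cdot u_s)}{z_l-\mu_s}.\tag{7}
$$
For distinct $z_s$ and small couplings all quantities are analytic, and $o_{ss}=1+O(\sum_{l\neq s}|g_s|^2|g_l|^2)$.

In Secs. III B–D and in the Appendix we write
$$
g_k=\sigma_k\,(a_k,b_k),\qquad \sigma_1=\varepsilon,\qquad\sigma_2=\dots=\sigma_M=\varepsilon^2 ,
$$
and the index $s$ runs over $2,\dots,M$. We define
$$
q_k=a_k^2,\qquad c_k=a_kb_k,\qquad\kappa_s=c_1\cdot c_s,\qquad j_s=\frac1{z_1-z_s},\qquad J_s=\mathrm{Re}\,j_s .
$$
Equation (7) yields
$$
\begin{aligned}
u_1&=\varepsilon\,[(a_1,b_1)+O(\varepsilon^4)],\\
u_s&=\varepsilon^2[(a_s,b_s)+i\varepsilon^2j_s(a_1a_s+b_1\cdot b_s)(a_1,b_1)+O(\varepsilon^4)].
\end{aligned}\tag{8}
$$

Since $\sum_kr_k$ is real, the vector $t(E)$ is specified by the coordinates
$$
\mu_k,\qquad p_k=\mathrm{Re}\,r_k/\sigma_k^2,\qquad y_s=\mathrm{Im}\,r_s/\varepsilon^6 .
$$
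These are analytic in $\varepsilon$ and in the parameters $(z_k,c_k,q_k)$, also at $\varepsilon=0$. There they equal
$$
\mu_k=z_k,\qquad p_k=c_k,\qquad y_s=J_s\Big[\Big(q_s+\frac{\kappa_s}{q_1}\Big)c_1+\Big(q_1+\frac{\kappa_s}{q_s}\Big)c_s\Big].\tag{9}
$$

As base point we take $a_k=1$ and $z_k=-k-ik^2$. A common real shift of the $z_k$ would change nothing. Then $J_s>0$, and the ratios $\mathrm{Im}\,j_s/J_s=-(s+1)$ are distinct. A variation of Eq. (9) with $\delta\mu=\delta p=0$ has
$$
\delta y_s=J_s\big[(\delta q_s-\kappa_s\delta q_1)\,b_1+(\delta q_1-\kappa_s\delta q_s)\,b_s\big].\tag{10}
$$

Suppose that $N\ge3$, that each $b_s$ is linearly independent of $b_1$, and that $\kappa_s^2\ne1$. Then $\delta y=0$ forces $\delta q=0$, so the Jacobian has full rank $d$. The space of allowed changes therefore varies continuously near the base point, down to $\varepsilon=0$.

Let $f_s$ be the vector in the span of $b_1$ and $b_s$ with $f_s\cdot b_1=\kappa_s$ and $f_s\cdot b_s=1$. Contracting Eq. (10) with $f_s$ eliminates $\delta q_s$ and gives a test. *If allowed changes converge, as $\varepsilon\to0$ and the parameters approach the base point, to a change with $\delta\mu=\delta p=0$, then*
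$$
L_s(\delta y_s)\equiv\frac{f_s\cdot\delta y_s}{J_s(1-\kappa_s^2)}\quad\textit{is independent of } s.\tag{11}
$$
This is a restriction as soon as $M\ge3$.

### C. Exclusion of mirrored zeros

Take all components $b_{k\beta}$ nonzero. Then $t_\beta$ has one zero near each $\mu_s$, which we label by $s$:
$$
\zeta_{\beta s}-\mu_s=\frac{r_{s\beta}}{j_s\,r_{1\beta}}\,[1+O(\varepsilon^2)] .
$$
Similarly, $\varphi_k-\mu_k=2i\alpha_k^2[1+O(\varepsilon^2)]$. All these points lie in the lower half plane and differ from the poles. This is the example required in Sec. II B.

Now let $M\ge3$ and $N\ge3$. The change (6) is $\delta t_\beta=t_\beta\sum_si\chi_{\beta s}/(\zeta_{\beta s}-E)$. It gives
$$
\delta r_{s\beta}=i\varepsilon^2j_sb_{1\beta}\chi_{\beta s}+O(\varepsilon^4),\qquad \delta r_1=O(\varepsilon^2).
$$
Multiplied by $\varepsilon^4$, it converges to a change with $\delta\mu=\delta p=0$ and $\delta y_s=Y_s$, where
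$$
Y_{s\beta}=\tfrac12\,b_{1\beta}\big(j_s\chi_{\beta s}+\bar j_s\chi^\sharp_{\beta s}\big).\tag{12}
$$

If the pattern $(\chi,\chi^\sharp)$ is not zero, then $Y_s\ne0$ for some $s$, because $J_s>0$. Choose $l\ge2$ with $l\ne s$. The test requires $L_s(Y_s)=L_l(Y_l)$. The right side does not depend on $b_s$. The left side does, for the following reasons.

- If $Y_s$ is a multiple of $b_1$, the left side is a nonzero multiple of $\kappa_s/(1-\kappa_s^2)$.
- Otherwise, choose $b_s$ so that its part $b_s^\perp$ orthogonal to $b_1$ has $b_s^\perp\cdot Y_s\ne0$. Under $b_s\to\tau b_s$ one has $f_s=b_s^\perp/(\tau|b_s^\perp|^2)+O(\tau)$, so the left side diverges as $\tau\to0$.

Thus each of the finitely many nonzero patterns fails the test for generic $b_1,\dots,b_M$. Choose a base point at which they all fail. By continuity they remain excluded for small $\varepsilon$ and nearby parameters, which is an open set of $x$. By Sec. III A, no solution has a mirrored zero if $x$ is generic. Hence $t'=t$.

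### D. Exclusion of rescaled residues

Even the complex amplitudes $t$ fix only the products $\alpha_kv_k$. A solution may still have
$$
\alpha_k'^2=(1+\xi_k)\,\alpha_k^2,\qquad v_k'v_k'^T=(1+\eta_k)\,v_kv_k^T,\qquad(1+\xi_k)(1+\eta_k)=1,\tag{13}
$$
with complex $\xi_k$ and $\eta_k$. The feed element and the output block of $T'-T$ are then
$$
\Delta_0=\sum_k\frac{\xi_k\alpha_k^2}{\mu_k-E},\qquad\Delta=\sum_k\frac{\eta_k\,v_kv_k^T}{\mu_k-E}.
$$
The reality of the sum in Eq. (4), for both $x$ and $x'$, gives
$$
\mathrm{Im}\sum_k\xi_k\alpha_k^2=0,\qquad\mathrm{Im}\sum_k\eta_k\,v_kv_k^T=0 .\tag{14}
$$

We obtain further linear conditions from variations whose effect can be expressed through $T$ alone. Equation (2) implies $\delta T=(1+iT)\,\delta K\,(1+iT)$ and $K(1+iT)=T$. Therefore, for any real $N\times N$ matrix $X$,
$$
\begin{aligned}
\delta G=GX:&\qquad\delta T=X^TT+TX+iT(X+X^T)T,\\
\delta Z=iZ:&\qquad\delta T=T^2-i\,(T+E\,\partial_ET).
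\end{aligned}\tag{15}
$$

We apply four variations to both $x'$ and $x$:

1. $X=\mathrm{diag}(\tfrac12,0)$, which rescales the coupling of the feed.
2. $X=\mathrm{diag}(0,\tfrac12W)$, with $W$ real symmetric, which acts on the outputs.
3. The antisymmetric $X$ with $X_{0\beta}=-X_{\beta0}=e_\beta$, for a real vector $e$.
4. $\delta Z=iZ$.

On subtraction, the terms which contain only $t$ cancel. The following changes $\delta t$ must therefore be allowed:
$$
i\Delta_0\,t,\qquad i\Delta Wt,\qquad(\Delta_0-\Delta)\,e,\qquad(\Delta_0+\Delta)\,t .\tag{16}
$$

Conditions (13), (14) and (16) involve $x'$ only through $\xi$ and $\eta$. The Appendix shows that for $M\ge3$ and $N\ge3$ their enlarged form has only the zero solution on an open set of $x$. For generic $x$ it follows that $T'=T$, and so $K'=K$. The poles and residues of $K$ give the $z_k$ and the matrices $g_kg_k^T$. This proves (a).

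### E. The reflected power

Let $P_0$ be recorded and $M\ge2$. The argument applies both to diagonal and to full matrices $Z$. It is enough to exclude mirrored zeros. Indeed, if $F'=F$ and $t'=t$, then $\alpha_k^2$ and $r_k$ are fixed, and so is $v_kv_k^T=r_kr_k^T/\alpha_k^2$.

By Eq. (4), the sum $\sum_kr_{k\beta}^2/\alpha_k^2$ is real for every parameter set. An allowed change must keep it real. Under the change (6),
$$
\frac{\delta r_{k\beta}}{r_{k\beta}}=\sum_j\frac{i\chi_{\beta j}}{\zeta_{\beta j}-\mu_k},\qquad\frac{\delta(\alpha_k^2)}{\alpha_k^2}=\sum_l\frac{i\psi_l}{\varphi_l-\mu_k}.
$$
Summing over $k$, we obtain for each $\beta$ the condition
$$
\mathrm{Re}\Big[\sum_l\psi_l\,T_{\beta\beta}(\varphi_l)-2\sum_j\chi_{\beta j}\,T_{\beta\beta}(\zeta_{\beta j})\Big]=0 .\tag{17}
$$

Fix $\beta$. We need one cavity for which the enlarged Eq. (17) fails for every nonzero pattern. By continuity it then fails on an open set, in either class of matrices $Z$.

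Decouple the other outputs, keep $z_k=-k-ik^2$, and now take $g_k=\varepsilon(1,b_k)$ for all $k$, with scalar $b_k$. Put
$$
A=\sum_{k\ne l}\frac{(1,b_k)^T(1,b_k)}{z_k-z_l}.
$$
Equation (7) gives $u_l=\varepsilon(1+i\varepsilon^2A)(1,b_l)^T+O(\varepsilon^5)$. Within a distance $O(\varepsilon^2)$ of $\mu_l$ one has $T=u_lu_l^T/(\mu_l-E)+\varepsilon^2A+O(\varepsilon^4)$. Since $T_{00}(\varphi_l)=i/2$,
$$
\begin{aligned}
T_{\beta\beta}(\varphi_l)&=\frac{v_l^2}{\alpha_l^2}\Big(\frac i2-\varepsilon^2A_{00}\Big)+\varepsilon^2A_{\beta\beta}+O(\varepsilon^4)\\
&=\frac i2\,b_l^2+\varepsilon^2(1-b_l^2)\sum_{k\ne l}\frac{b_k(b_k-b_l)}{z_k-z_l}+O(\varepsilon^4).
\end{aligned}\tag{18}
$$
With two antennas, $t=K_{\beta0}/\det(1-iK)$. The $\zeta_j$ are thus the zeros of $\sum_kb_k/(z_k-E)$, and
$$
T_{\beta\beta}(\zeta_j)=\varepsilon^2\sum_k\frac{b_k^2}{z_k-\zeta_j}+O(\varepsilon^4).\tag{19}
$$

Take the ratios $b_s/b_1$ small for $s\ge2$, and the $b_k$ otherwise generic. There are three cases.

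- If $\psi\ne\psi^\sharp$, the term of order $\varepsilon^0$ in Eq. (17) is $\frac i4\sum_l(\psi_l-\psi_l^\sharp)b_l^2\ne0$.
- If $\psi=\psi^\sharp\ne0$, consider the term of order $\varepsilon^2$. A common scaling of the $b_k$ leaves the $\zeta_j$ fixed, so this term has a part of degree two and a part of degree four. The latter contains $b_l^3b_k$ with coefficient $\psi_l\,\mathrm{Re}(z_k-z_l)^{-1}$, which is nonzero for some $l$. Hence the term does not vanish.
- If $\psi=\psi^\sharp=0$, let $b_s/b_1\to0$. Then $\zeta_s\to z_s$, and the sum in Eq. (19) tends to $b_1^2j_s$. The term of order $\varepsilon^2$ tends to $-b_1^2\sum_s(\chi_sj_s+\chi_s^\sharp\bar j_s)$. Its real part is negative for every nonzero pattern.

For small $\varepsilon$, all nonzero patterns are therefore excluded. This proves (d).

### F. Two levels or two antennas

For $M=2$ and $N\ge3$, Sec. III B shows that $d\Phi$ has generic rank $d$. The points of lower rank form a proper algebraic subset, whose image has dimension less than $d$. For generic $x$, none of them has the same data as $x$. All points of the algebraic set $\Phi^{-1}(\Phi(x))$ are then isolated, so their number is finite. Section IV B exhibits a second solution and completes (b).

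For $N=2$, the list $\Phi$ has $4M-1$ real entries, while $d=4M$. In Eq. (10) the $b_k$ are now scalars, and the coefficient of $\delta q_s$ is $J_sb_1(1-b_s^2)$. This is generically nonzero, so $d\Phi$ has rank $4M-1$. The critical values of a polynomial map lie in a proper algebraic subset. For generic $x$, the solutions with positive damping therefore form a one-dimensional manifold.

The data fix
$$
\mathrm{Im}\,\mathrm{tr}\,H=\sum_k\mathrm{Im}\,z_k-\sum_k|g_k|^2 .\tag{20}
$$
At $\varepsilon=0$, the kernel of the Jacobian has $\delta q_1\ne0$. Along it, $\varepsilon^{-2}\sum_k|g_k|^2$ changes by $(1-b_1^2)\,\delta q_1$, which is generically nonzero. The Jacobian determinant of $(\Phi,\sum_k\mathrm{Im}\,z_k)$ is thus a nonzero polynomial. This proves (c) for $N=2$ and $M\ge2$.

## IV. Analysis of single and double resonances

### A. Single resonances

For $M=1$ one has $t=ab/(\mu-E)$, with $\mu=z-i(a^2+|b|^2)$. The solutions are obtained from $a\to\tau a$ and $b\to b/\tau$, with $\mathrm{Im}\,z$ adjusted to keep $\mu$ fixed. This completes (c).

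The reflection zero is $\varphi=\mu+2ia^2$. With $w=-\mathrm{Im}\,\mu$, mirroring it replaces $a^2$ by $w-a^2$. The new set has
$$
-\mathrm{Im}\,z'=a^2\Big(1-\frac{|b|^2}{w-a^2}\Big)\ge0,
$$
so it is always admissible. This is the familiar ambiguity between under- and overcoupling, and it proves (e).

The redundancy can be large. In terms of the partial widths $\Gamma_\mu=\gamma_\mu^2$, the transmission line of a narrow resonance between antennas 1 and 2 of Ref. [3] fixes only $\Gamma_1\Gamma_2$ and $\Gamma_{\rm tot}=\Gamma_1+\Gamma_2+2\lambda$. For the upper resonance of its Fig. 3, the quoted values of $\Gamma_1$, $\Gamma_2$ and $\Gamma_{\rm tot}$, divided by $2\pi$, are $91.7$, $34.9$ and $294.9$ kHz. The same line is obtained with any $\Gamma_1/2\pi$ between about $11$ and $284$ kHz, while $\lambda/2\pi$ ranges from $0$ to about $91$ kHz.

The parameters are thus undetermined at leading order. Retaining $k=\omega$ exactly distinguishes these sets only by corrections of relative order $\Gamma_{\rm tot}/\omega$ across the line, here below $10^{-4}$.

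### B. Double resonances

Let $M=2$ and suppose that $\tau=b_1\cdot b_2/(a_1a_2)$ is positive. For any $N$, define
$$
a_k'=\tau^{1/2}a_k,\qquad b_k'=\tau^{-1/2}b_k,\qquad z_k'=z_k+i\big(|g_k'|^2-|g_k|^2\big).\tag{21}
$$
The two terms of $g_1\cdot g_2=a_1a_2+b_1\cdot b_2$ are interchanged, so $H'=H$ and $t'=t$. The new set is admissible if the damping is large enough, and it is inequivalent to $x$ if $\tau\ne1$. These are open conditions, which completes (b).

For two antennas, the curve of solutions can be given in closed form. We use $h=g_1\cdot g_2$ as its parameter. The trace and determinant of $H$ give
$$
H_{11},\,H_{22}=\frac{\mu_1+\mu_2}2\pm\Big[\frac{(\mu_1-\mu_2)^2}4+h^2\Big]^{1/2}.\tag{22}
$$
With $c_k=a_kb_k$ and $m=a_1b_2+a_2b_1$, the numerator $n=C(\zeta-E)$ gives
$$
c_1+c_2=C,\qquad c_1H_{22}+c_2H_{11}+ihm=C\zeta .\tag{23}
$$

These are three real linear equations for $c_1$, $c_2$ and $m$. The products $a_1a_2$ and $a_1b_2$ are roots of
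$$
X^2-hX+c_1c_2\qquad\text{and}\qquad X^2-mX+c_1c_2,
$$
respectively. Then $a_1^2=(a_1a_2)(a_1b_2)/c_2$, the other amplitudes follow by division, and $z_k=H_{kk}+i|g_k|^2$.

Every $h$ which gives real amplitudes and $\mathrm{Im}\,z_k\le0$ yields a solution. Taking all roots, and both $\zeta$ and $\bar\zeta$, gives all solutions apart from the degenerate cases $h=0$, $c_1c_2=0$ and $\mathrm{Re}\,H_{11}=\mathrm{Re}\,H_{22}$.

## V. Comparison with the Breit-Wigner analysis

If the resonances are treated as isolated Breit-Wigner lines, the residues $r_k$ are real, and each level keeps its own redundancy. If the residues are treated as free complex numbers, each transmitted spectrum has $2^{M-1}$ fits [12,13]. The $\mathcal R$-matrix lies between these descriptions. Its residues are complex, but their phases are tied to the partial widths, as Eq. (9) shows.

The transmitted spectra contain $2M+(N-1)(2M-1)$ real numbers. Their excess over the number of parameters is
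$$
(M-1)(N-2)-1 .
$$
This equals $-1$ in case (c), and is positive throughout case (a). A positive excess does not by itself imply uniqueness, as Eq. (21) shows for $M=2$ and $N\ge4$.

In case (a) the solution is also stable. Equation (20) and $\mathrm{tr}\,H^2=\sum_k\mu_k^2$ confine the admissible sets with data near $\Phi(x)$ to a compact region. Uniqueness and the full rank of $d\Phi(x)$ then bound their distance from $x$, up to equivalence, by a constant times $|\Phi(x')-\Phi(x)|$. The constant depends on $x$. It becomes large for well separated levels, because the phases are then of the order of width over spacing.

Two assumptions of (a) cannot be dropped.

- **Damping which does not couple the levels.** Suppose that $Z$ may be a full matrix, as for inhomogeneous wall losses [7,8], with $\mathrm{Im}\,Z<0$. The scaling in Eq. (21), with any $\tau$ near one and $Z'=Z+i(G'G'^T-GG^T)$, then preserves $t$. Transmission alone does not suffice, but by (d) the reflected power restores uniqueness of $K(E)$.
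- **Time-reversal invariance.** With complex amplitudes, there are $2M+M(2N-1)-(N-1)$ parameters after removal of the level and antenna phases. This exceeds the number of transmission data by $M$, for every $N$.

## VI. Conclusion

We have determined the redundancy of the damped cavity resonance formula for all numbers of levels and antennas. In a two-antenna transmission experiment it amounts to one parameter in total, and it affects the partial widths and damping factors at leading order. Two outputs remove it completely once three or more levels interfere. Recording the reflected power removes it already for two levels and two antennas. In both cases a single drive and intensity measurements determine the whole complex $S$-matrix, up to the phases of the antennas.

These statements concern calibrated spectra described by a known, finite number of levels with fixed antenna wave numbers. They are generic, and special cavities, such as those with exact symmetries or exactly equal damping factors, may be exceptional. We have not addressed the precision attainable with noisy data.

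## Appendix: The conditions on the residues

Let $M\ge3$ and $N\ge3$. We use the base point of Sec. III B with orthonormal output directions $e_1,e_2$ and
$$
b_1=e_1,\qquad b_s=\kappa_se_1+e_2,\qquad0<\kappa_2<\dots<\kappa_M<1 .
$$
Then $f_s=\kappa_se_1+(1-\kappa_s^2)e_2$.

**The limit of the linear conditions.** Partial fractions give, for the first change in Eq. (16),
$$
\delta\mu_k=-i\xi_k\alpha_k^2,\qquad\delta r_k=i\sum_{l\ne k}\frac{\xi_k\alpha_k^2r_l+\xi_l\alpha_l^2r_k}{\mu_l-\mu_k}.
$$
For the second change they give
$$
\delta\mu_k=-i\eta_k\,v_k^TWv_k,\qquad\delta r_k=i\sum_{l\ne k}\frac{\eta_kv_k(v_k^TWr_l)+\eta_lv_l(v_l^TWr_k)}{\mu_l-\mu_k}.
$$
The third has $\delta\mu_k=0$ and $\delta r_k=\xi_k\alpha_k^2e-\eta_k(v_k\cdot e)v_k$, and we multiply it by $\varepsilon^2$. The fourth is $-i$ times the sum of the first two, with $W=1$.

By Eq. (8), all four converge as linear functions of $(\xi,\eta)$. The limits have $\delta\mu=\delta p=0$ and, in the same order,
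$$
\delta y_s=\mathrm{Re}\big[j_s(\xi_sb_1+\xi_1b_s)\big],\tag{A1}
$$
$$
\delta y_s=(b_1^TWb_s)\,\mathrm{Re}\big[j_s(\eta_sb_s+\eta_1b_1)\big],\tag{A2}
$$
$$
\delta y_s=(\mathrm{Im}\,\xi_s)\,e-(\mathrm{Im}\,\eta_s)(b_s\cdot e)\,b_s,\tag{A3}
$$
$$
\delta y_s=\mathrm{Im}\big[j_s\{\xi_sb_1+\xi_1b_s+\kappa_s(\eta_sb_s+\eta_1b_1)\}\big].\tag{A4}
$$
Each must pass the test (11).

At order $\varepsilon^2$, Eq. (14) gives $\mathrm{Im}\,\xi_1=\mathrm{Im}\,\eta_1=0$. Next let $\nu$ be a unit vector orthogonal to $b_1$, which depends continuously on the parameters and equals $e_2$ at the base point. By Eq. (8), $\nu\cdot v_1=O(\varepsilon^5)$. Contract the second relation of Eq. (14) with $(\nu,\nu)$ and with $(\nu,b_1)$, and divide by $\varepsilon^4$. Level 1 drops out in the limit, leaving
$$
\sum_s\mathrm{Im}\,\eta_s=0,\qquad\sum_s\kappa_s\,\mathrm{Im}\,\eta_s=0 .\tag{A5}
$$

**Solution of the limiting conditions.** These conditions are linear with real coefficients in the real and imaginary parts of $\xi$ and $\eta$. The solutions of the enlarged system are therefore the complex linear combinations of the ordinary ones, which we now find.

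Put $w_s=J_s(1-\kappa_s^2)>0$. The test applied to Eq. (A3), with $e=e_1$ and $e=e_2$, gives
$$
\kappa_s(\mathrm{Im}\,\xi_s-\mathrm{Im}\,\eta_s)=B_1w_s,\qquad(1-\kappa_s^2)\,\mathrm{Im}\,\xi_s-\mathrm{Im}\,\eta_s=B_2w_s ,
$$
with constants $B_1$ and $B_2$. Hence
$$
\mathrm{Im}\,\eta_s=\frac{w_s}{\kappa_s^2}\Big[B_1\Big(\frac1{\kappa_s}-\kappa_s\Big)-B_2\Big].
$$

If $B_1\ne0$, the bracket is strictly monotonic in $\kappa>0$ and has a single zero $\kappa_*$. The terms $(\kappa_s-\kappa_*)\,\mathrm{Im}\,\eta_s$ then have a common sign, and at most one of them vanishes. There are at least two terms, so their sum is nonzero, contrary to Eq. (A5). Thus $B_1=0$, and Eq. (A5) then gives $B_2=0$. All $\xi_k$ and $\eta_k$ are therefore real.

Now define
$$
U_s=\frac{\xi_1+\kappa_s\xi_s}{1-\kappa_s^2},\qquad Q_s=\frac{\eta_s+\kappa_s\eta_1}{1-\kappa_s^2}.
$$
Apply the test to Eq. (A2), with $We_1=e_2$ and with $We_1=e_1$. It shows that both $Q_s$ and $\kappa_sQ_s$ are independent of $s$, so $Q_s=0$. Equation (A1) shows that $U_s$ is independent of $s$. Equation (A4) shows the same for $(\mathrm{Im}\,j_s/J_s)\,U_s$, so $U_s=0$.

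With the convention $\kappa_1=-1$, every solution of the enlarged limiting conditions thus has
$$
\xi_k=\xi_k^\sharp=-\xi_1/\kappa_k,\qquad\eta_k=\eta_k^\sharp=-\kappa_k\eta_1,\qquad k=1,\dots,M .\tag{A6}
$$

**The nonlinear condition.** Suppose that the enlarged system (13), (14), (16) had nonzero solutions along a sequence with $\varepsilon\to0$ and parameters tending to the base point. Let $R$ be the norm of $(\xi,\xi^\sharp,\eta,\eta^\sharp)$. Along a subsequence, $R$ tends to a limit $R_0\in[0,\infty]$, and the normalized solutions converge. Their limit is nonzero and has the form (A6), with coefficients $\hat\xi_1$ and $\hat\eta_1$.

Suppose first that $R_0$ is finite, possibly zero. Divide the relation $\xi_k+\eta_k+\xi_k\eta_k=0$ by $R$ and pass to the limit. This gives
$$
\hat\eta_1\kappa_k^2-R_0\,\hat\xi_1\hat\eta_1\,\kappa_k+\hat\xi_1=0
$$
for $M\ge3$ distinct values $\kappa_k$. Hence $\hat\xi_1=\hat\eta_1=0$, a contradiction.

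Suppose next that $R_0=\infty$ and $\hat\xi_1\ne0$. Then all $\xi_k$ and $\xi_k^\sharp$ diverge. By Eq. (13), all $\eta_k$ and $\eta_k^\sharp$ tend to $-1$. The second change in Eq. (16) involves $\eta$ alone, so Eq. (A2) must pass the test with $\eta_k=-1$. But then $Q_s=-1/(1-\kappa_s)$, which depends on $s$.

In the remaining case, $R_0=\infty$ and $\hat\eta_1\ne0$. Then all $\xi_k$ and $\xi_k^\sharp$ tend to $-1$. The first change involves $\xi$ alone, and Eq. (A1) gives $U_s=-1/(1-\kappa_s)$, which again depends on $s$.

No such sequence exists. The enlarged system therefore has only the zero solution for all small $\varepsilon>0$ and all parameters near the base point. This is the open set required in Sec. III D.
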